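\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,geometry}
\usepackage[onehalfspacing]{setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Wi}{\mathcal{W}}

\begin{document}

\title{Exact cointegration tests in large VARs.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The existing theory of cointegration tests for VARs whose dimension $p$ is proportional to the sample size $T$ requires the cointegration rank and the ranks of the short-run coefficients to be small. We remove both restrictions, and do so without asymptotics. We show that, once $T$ exceeds an explicit multiple of $p$, two least squares regressions turn a sample from \textit{any} Gaussian VAR of a given order into two independent central Wishart matrices. The difference between their inverse scale matrices has rank equal to the cointegration rank. This yields finite sample tests of every rank, valid for all values of the nuisance parameters, and exact confidence regions for the cointegration space. The tests detect error correction of strength of order $p/T$, and no valid test improves on this rate unless the rank is close to $p$. For sub-Gaussian errors, the same statistics recover the rank with at most a logarithmic loss.
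\end{abstract}

\section{Introduction}

The cointegration rank of a vector autoregression (VAR) is usually determined by the likelihood ratio test of Johansen (1988, 1991). In large systems, such as panels of exchange rates or prices, that test finds far too much cointegration. Onatski and Wang (2016) traced the failure to its source. They showed that, when the dimension and the sample size grow proportionally, the squared canonical correlations behind the test spread out according to a Wachter distribution, so that the standard critical values are centered at the wrong place. Their work raises the question of what should replace the standard test in a large VAR.

To describe what is known, write a $p$-dimensional VAR($k$) as
\begin{equation}
\Delta X_{t}=\Pi X_{t-1}+\sum_{i=1}^{k-1}\Gamma_{i}\Delta X_{t-i}+\Phi D_{t}+\varepsilon_{t},\qquad t=1,\dots,T. \label{model}
\end{equation}
Here the $\varepsilon_t$ are i.i.d. $N(0,\Sigma)$ with $\Sigma>0$, $D_t$ is a $d$-vector of deterministic terms, and $X_{1-k},\dots,X_0$ are fixed and observed. The hypothesis of interest is
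\[
H_r:\ \rank\Pi\leq r .
\]
It leaves of the order of $p^2$ parameters unspecified. When $p$ is proportional to $T$, there are only a bounded number of observations per nuisance parameter.

The literature deals with this difficulty by assuming most of the nuisance parameters away. The Wachter limit of Onatski and Wang (2016) requires $\Pi$ and $[\Gamma_1,\dots,\Gamma_{k-1}]$ to have rank $o(p)$, and proportional ranks and VAR($k$) models are among their open problems. Bykhovskaya and Gorin (2022a) obtain a Tracy--Widom test of $\Pi=0$ for $k=1$. Bykhovskaya and Gorin (2022b) extend it to $k>1$ under the restricted null $\Pi=\Gamma_1=\dots=\Gamma_{k-1}=0$, which they use as a proxy for $H_0$. Their simulations indicate that even the first order behavior of the canonical correlations changes when the small rank conditions fail. Zhang, Robinson and Yao (2019) estimate the rank in a wider class of models, but need $p=o(T^{1/2})$. The difficulty is visible already for small $p$, where the Bartlett correction of Johansen (2002) depends on the unknown coefficients.

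In this paper, we construct tests that are valid under the whole of $H_r$, for every $r$, in finite samples. We cut the sample into short and long blocks, compute a weighted average of the data in each block, and regress it on contrasts formed from the same average shifted forward and backward in time. Let $S_1$ and $S_m$ be the residual sums of squares and products for the short and the long blocks, the latter being $m$ times longer. Our main result is that $S_1$ and $S_m$ are \textit{exactly} independent and Wishart, with scale matrices $\Omega_1^{-1}$ and $\Omega_m^{-1}$ such that
\begin{equation}
\Omega_m-\Omega_1=\frac{k(m^2-1)}{3}\,\Pi'\Sigma^{-1}\Pi . \label{key}
\end{equation}
Nothing is assumed about $\Pi$, $\Gamma_i$, $\Phi$, or the initial values. The process may be stationary, integrated of any order, seasonally integrated, or explosive.

By (\ref{key}), inference on the cointegration rank becomes the comparison of two covariance matrices, a problem whose distribution theory is classical. Under $H_0$, the eigenvalues of $(S_1+S_m)^{-1}S_1$ are those of a multivariate beta matrix. Under $H_r$, an explicit distribution of the same type is least favorable. Wachter and Tracy--Widom limits follow for arbitrary short-run dynamics.

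The tests also have the optimal order of power. For bounded coefficients, they detect every singular value of $\Sigma^{-1/2}\Pi\Sigma^{1/2}$ that exceeds a constant times $p/T$. If all non-zero singular values are that large, the rank is recovered exactly, even when it is proportional to $p$ and $T$. Conversely, no valid test of $H_r$ can detect a singular value of smaller order than $(p-r)/T$.

There are two costs. Our statistics are not Johansen's, and they need $T$ to be at least about $6k(2k+1)p$, whereas his need only about $(k+1)p$. Further, exactness relies on Gaussian errors. We show that some bound of the form $p=O(T)$ is unavoidable for $k\geq2$, and that recovery of the rank does not need Gaussianity.

The closest antecedent of our construction is the two-sided autoregression of Ogawara (1951) and Hannan (1955), developed by Dufour and Torr\`{e}s (2000). They observe that well separated observations of a Gaussian Markov process obey a classical linear model given their neighbors. For $k=1$, our short-block regression is a vector version of theirs. What we add is the replacement of single observations by windows, and the matching of two windows so that the nuisance parameters cancel in (\ref{key}). The orthogonality that we require of the windows was suggested by the error correction conditions of Knill and Laflamme (1997). Comparing variation at two time scales is an old idea in cointegration testing (see Breitung (2002)), with an asymptotic, fixed-$p$ justification. Finite sample validity can in principle be obtained by maximizing a simulated p-value over all the nuisance parameters (Dufour (2006)). We know of no earlier test of $H_r$ that is proved both to be valid for unrestricted $\Gamma_i$ and to have power when $p$ is proportional to $T$.

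Section 2 states the reduction and derives the tests. Section 3 studies large systems, optimality, and non-Gaussian errors. Section 4 works through examples, and Section 5 concludes. The Appendix contains the proofs.

\section{Reduction to two Wishart matrices}

Choose integers $\nu\geq p$ and $m\geq2$, put
\[
q=2kp+(k+1)d,\qquad n=q+\nu ,
\]
and suppose that
\begin{equation}
T\geq 2k(m+1)n. \label{size}
\end{equation}
Divide the first $2k(m+1)n$ dates into $n$ consecutive blocks of length $2k$, followed by $n$ consecutive blocks of length $2km$. A block of length $2k\ell$ is said to have \textit{order} $\ell$, so that $\ell\in\{1,m\}$. The \textit{window} of order $\ell$ is the stepped triangle
\begin{equation}
w_\ell(s)=\frac{\min\left\{\lceil s/k\rceil,\ 2\ell-\lceil s/k\rceil\right\}}{\sqrt{2\ell}},\qquad s=1,\dots,2k\ell, \label{window}
\end{equation}
with $w_\ell(s)=0$ for all other integers $s$. Let
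\[
g_\ell(h)=\frac{k(2\ell^2+1)}{6}-\frac{|h|}{2}.
\]

Consider a block $a$ of order $\ell$ whose first date is $\tau_a+1$. Write $w^a(t)=w_\ell(t-\tau_a)$ and $x_a(h)=\sum_t w^a(t)X_{t+h}$ for $|h|\leq k$, and define
\begin{equation}
Y_a=\frac{x_a(0)}{g_\ell(0)},\qquad R_a(h)=x_a(h)-g_\ell(h)Y_a,\qquad \bar D_a(i)=\sum_t w^a(t)D_{t+i}. \label{variables}
\end{equation}
Using the $n$ blocks of order $\ell$ as observations, regress $Y_a$ by least squares on $R_a(h)$, $h=\pm1,\dots,\pm k$, and $\bar D_a(i)$, $i=0,\dots,k$. These are $q$ scalar regressors. If they are collinear, append dummies for the first, second, etc., observation until the regressor matrix has rank $q$. Let $S_\ell$ be the $p\times p$ matrix of sums of squares and products of the residuals.

Finally, define $A_0=I_p,A_1,\dots,A_k$ by
\[
\sum_{i=0}^kA_iz^i=(1-z)\Big(I_p-\sum_{i=1}^{k-1}\Gamma_iz^i\Big)-\Pi z ,
\]
and let $\Wi_p(\nu,V)$ denote the central Wishart distribution with $\nu$ degrees of freedom and scale matrix $V$.

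\begin{theorem}
\label{main}Let the data be generated by (\ref{model}), with any values of the parameters and of the initial observations, and let (\ref{size}) hold. Then $S_1$ and $S_m$ are independent, and for $\ell=1,m$,
\[
S_\ell\sim\Wi_p\left(\nu,\Omega_\ell^{-1}\right),\quad\text{where}\quad \Omega_\ell=\sum_{i,j=0}^kg_\ell(i-j)A_i'\Sigma^{-1}A_j>0 .
\]
The matrices $\Omega_1$ and $\Omega_m$ satisfy (\ref{key}).
\end{theorem}

The reason for (\ref{key}) is as follows. Suppose that we add $uw_\ell(t)$ to the path of the process, where $u\in\mathbb{R}^p$. The Fisher information about $u$ is $\Omega_\ell$. The increments of the two windows have the same autocovariances up to lag $k-1$, so the differenced terms of (\ref{model}) cannot tell the windows apart. The long window, however, displaces the level further and for longer, and the resulting extra information depends only on $\Pi u$.

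\begin{remark}
By conditioning, the theorem covers random initial values and regressors $D_t$ that are independent of all the errors. The order $k$ only needs to be an upper bound on the true order.
\end{remark}

Let $f_1\geq\dots\geq f_p$ be the eigenvalues of $S_m^{-1}S_1$, and let $\theta_1\geq\dots\geq\theta_p\geq0$ be those of $\Omega_1^{-1}(\Omega_m-\Omega_1)$. By (\ref{key}), the number of positive $\theta$'s equals $\rank\Pi$. Denote by $\mathcal{F}(p;\nu_1,\nu_2)$ the joint distribution of the decreasingly ordered eigenvalues of $H^{-1}G$, where $G\sim\Wi_p(\nu_1,I_p)$ and $H\sim\Wi_p(\nu_2,I_p)$ are independent. Its density is explicit (Muirhead (1982), ch. 3.3), and its largest component gives Roy's statistic.

\begin{corollary}
\label{tests}Under the assumptions of Theorem \ref{main}, the distribution of $(f_1,\dots,f_p)$ depends on the parameters only through $\theta_1,\dots,\theta_p$. Further, let $0\leq r<p$.

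(i) Under $H_r$, there is a coupling with $(f_1^*,\dots,f_{p-r}^*)\sim\mathcal{F}(p-r;\nu-r,\nu)$ such that
\[
f_{r+j}\leq f_j^*,\qquad j=1,\dots,p-r .
\]
Equality holds if $r=0$, and is attained in the limit $\theta_r\rightarrow\infty$ if $r>0$.

(ii) Let $\tilde c_r$ be the $1-\alpha$ quantile of the largest component of $\mathcal{F}(p-r;\nu-r,\nu-r)$. If $\rank\Pi=r$, then the cone
\[
\mathcal{C}_r=\left\{u\in\mathbb{R}^p:\ u'S_m^{-1}u\leq\tilde c_r\,u'S_1^{-1}u\right\}
\]
contains $\ker\Pi$ with probability exactly $1-\alpha$.
\end{corollary}

Given Theorem \ref{main}, this corollary belongs to classical multivariate analysis. The rank of a difference of two covariance matrices is studied by Schott and Saw (1984) and Kuriki (1993), and bounds like (i) appear in Schott (1984). We include a proof for completeness.

Let $c_r$ be the $1-\alpha$ quantile of $f_1^*$. We propose to
\begin{equation}
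\text{reject }H_r\text{ if }f_{r+1}>c_r. \label{test}
\end{equation}
This test has level $\alpha$ under all of $H_r$. Under $H_0$, its rejection probability equals $\alpha$ for every value of the nuisance parameters. The same is true of tests based on the trace-type statistic $\sum_{j>r}\log(1+f_j)$. Let $\hat r$ be the smallest $r$ for which (\ref{test}) does not reject, with $\hat r=p$ if there is none. Then
\begin{equation}
\Pr\left(\hat r\leq\rank\Pi\right)\geq1-\alpha \label{honest}
\end{equation}
in every model (\ref{model}). Since $\ker\Pi$ is the orthogonal complement of the cointegration space, part (ii) provides exact inference on that space as well.

\section{Large systems and optimality}

\subsection{Simultaneous asymptotics}

Let $p$ and $\nu$ diverge so that $p/\nu\rightarrow y\in(0,1)$. For fixed $k,d$ and $m$, condition (\ref{size}) allows $T$ to be proportional to $p$. Theorem \ref{main} converts known results on pairs of Wishart matrices into results on VARs. We record four of them.

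As in Onatski and Wang (2016), $W(\lambda;\gamma_1,\gamma_2)$ denotes the Wachter distribution function. For a distribution $P$ on $(0,\infty)$, let $P^{-}$ be its image under $x\mapsto1/x$. Let $\mathcal{M}_y(P)$ be the generalized Marchenko--Pastur distribution, whose Stieltjes transform $\mathfrak m(z)$ solves $\mathfrak m=\int\left(x(1-y-yz\mathfrak m)-z\right)^{-1}\mathrm{d}P(x)$.

\begin{corollary}
\label{limits}Let $p/\nu\rightarrow y\in(0,1)$, let (\ref{size}) hold, and let $\Gamma_i,\Phi,\Sigma$ vary with $p$ in any way.

(i) If $\rank\Pi=o(p)$, then the empirical distribution of the $f_j/(1+f_j)$ converges weakly, in probability, to $W(\lambda;y/2,1/2)$.

(ii) More generally, if the empirical distribution of the $1+\theta_j$ converges weakly to $P$, then that of the $1/f_j$ converges weakly, in probability, to $\mathcal{M}_y\left(\mathcal{M}_y(P)^{-}\right)$.

(iii) If $\Pi=0$ and $p$ is even, then $(\log f_1-\mu_p)/\sigma_p$ converges in distribution to the real Tracy--Widom law, where $\cos\varphi=1-(2p-1)/(2\nu-1)$, $0<\varphi<\pi/2$, and
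\[
\mu_p=2\log\tan\left(\frac{\pi}{4}+\frac{\varphi}{2}\right),\qquad\sigma_p^3=\frac{16}{(2\nu-1)^2\cos^2\varphi\,\sin\varphi}.
\]

(iv) Let $\rank\Pi=r$ and $\theta_1,\dots,\theta_r$ be fixed, and put $b=\big(1+\sqrt{2y-y^2}\big)/(1-y)$. For $j\leq r$, $f_j$ converges in probability to $(1+\theta_j)(\theta_j+y)/\left((1-y)\theta_j-y\right)>b^2$ if $1+\theta_j>b$, and to $b^2$ otherwise.
\end{corollary}

Part (i) gives a version of the Wachter plot of Onatski and Wang (2016) that remains valid for full rank $\Gamma_i$. Part (ii) covers cointegration ranks proportional to $p$.

\subsection{Power, and the limits of valid testing}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, and $\tilde M=\Sigma^{-1/2}M\Sigma^{1/2}$ for a $p\times p$ matrix $M$. The strength of error correction is measured by the singular values $s_1\geq\dots\geq s_p$ of $\tilde\Pi$. They do not change under invertible linear transformations of the data.

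\begin{theorem}
\label{power}Let $0<\alpha<1$ and $t_\alpha=\sqrt{2\log(2/\alpha)}$.

(i) Suppose that (\ref{size}) holds and $\eta=(\sqrt p+t_\alpha)/\sqrt\nu<1$. If $1+\theta_j>(1+\eta)^4/(1-\eta)^4$, then $\Pr(\hat r\geq j)\geq1-\alpha$.

(ii) Take $\nu=\lceil9(\sqrt p+t_\alpha)^2\rceil$, suppose that $T\geq6kn$, and take $m=\lfloor T/(2kn)\rfloor-1$. Let $\|\tilde\Pi\|+\sum_i\|\tilde\Gamma_i\|\leq K$, and put $\delta_T=32k(1+K)n/T$. Then
\[
\Pr\big(\#\{j:s_j\geq\delta_T\}\leq\hat r\leq\rank\Pi\big)\geq1-2\alpha .
\]
If $0<\rank\Pi=r<p$, then with probability at least $1-\alpha$, the angle between $\Sigma^{-1/2}u$ and $\Sigma^{-1/2}\ker\Pi$ has sine at most $\delta_T/s_r$ for all non-zero $u\in\mathcal{C}_r$.
\end{theorem}

The procedure does not use $K$, and the theorem places no conditions on the characteristic roots. For fixed $k,d$ and $K$, we have $\delta_T=O(p/T)$, and this remains true for $\alpha=e^{-p}$. Thus, if the non-zero $s_j$ are bounded away from zero and $p/T$ is below a positive constant, then $\hat r=\rank\Pi$ with probability at least $1-2e^{-p}$, whatever the rank is.

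The next theorem shows that these orders of magnitude cannot be improved.

\begin{theorem}
\label{lower}(i) Let $r<p\leq T/2$, $0<\kappa\leq1/2$, and let the initial values be zero. For any test of $H_r$ with level $\alpha$, there is a non-explosive model (\ref{model}) with $\Sigma=I_p$, $\Gamma_i=0$, $\Phi=0$, $\|\Pi\|\leq1$, $\rank\Pi=r+1$ and $s_{r+1}=\kappa(p-r)/T$, under which the test rejects with probability at most $\alpha+\sqrt\kappa$.

(ii) Let $T\leq(k-1)p$. For almost all initial values, any test of $H_0$ with level $\alpha$ rejects with probability at most $\alpha$ under every model (\ref{model}).
\end{theorem}

Part (i) is an application of the second moment method (Ingster and Suslina (2003)), and its proof would apply even if $\Sigma$ and the $\Gamma_i$ were known. Together with Theorem \ref{power}, it shows that for $r\leq p/2$, say, the minimax separation rate for testing $H_r$ is $p/T$. Not knowing the short-run dynamics costs at most a constant factor.

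\subsection{Non-Gaussian errors}

Suppose now that the $\varepsilon_t$ are independent, with mean zero and covariance $\Sigma$, and that
\begin{equation}
E\exp(v'\varepsilon_t)\leq\exp\left(\sigma^2v'\Sigma v/2\right)\quad\text{for all }v\in\mathbb{R}^p. \label{subg}
\end{equation}
The components of $\varepsilon_t$ need not be independent. Define the impulse responses $\Psi_j$ by $\Delta X_t-E\Delta X_t=\sum_{j=0}^{t-1}\Psi_j\varepsilon_{t-j}$, and let
\[
K_*=\|\tilde\Pi\|+\sum_{i=1}^{k-1}\|\tilde\Gamma_i\|+\sum_{j=0}^{T-1}\|\tilde\Psi_j\|\geq1 .
\]

\begin{theorem}
\label{robust}For any $\epsilon\in(0,1)$, there are $C,c>0$, depending only on $k,\sigma$ and $\epsilon$, with the following property. If (\ref{size}) and (\ref{subg}) hold and $n\geq C(p+d)\log(K_*m)$, then with probability at least $1-Ce^{-cn}$,
\[
\max_{j\leq p}\left|\frac{f_j}{1+\theta_j}-1\right|\leq\epsilon .
\]
\end{theorem}

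Take $\epsilon=1/2$. On the above event, the number of $f_j$ larger than two never exceeds $\rank\Pi$. By inequality (\ref{theta}) in the Appendix, it equals $\rank\Pi$ if all the non-zero $s_j$ are at least $4(1+K)/m$. For $I(1)$ systems with uniformly summable impulse responses, $K_*$ is bounded, and the rank is again recovered with $p$ proportional to $T$. If $K_*$ grows like a power of $T$, as it does for $I(2)$ and seasonally integrated systems, the rate is $(p/T)\log T$.

\section{Some examples}

First, let $k=1$ and $d=0$. A short block consists of two dates, and the short-block regression is, up to scale, that of $X_{\tau+1}$ on $X_\tau$ and $X_{\tau+2}$. For $m=2$, the long-block regression has
\[
Y=\tfrac13\left(X_{\tau+1}+2X_{\tau+2}+X_{\tau+3}\right),\qquad
R(\pm1)=\tfrac12\left(X_{\tau+1\pm1}+2X_{\tau+2\pm1}+X_{\tau+3\pm1}\right)-Y .
\]
For a random walk,
\[
Y-R(1)-R(-1)=\tfrac12\left(\varepsilon_{\tau+1}+\varepsilon_{\tau+2}-\varepsilon_{\tau+3}-\varepsilon_{\tau+4}\right).
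\]
One can check directly that this error has covariance $\Sigma$ and is uncorrelated with the regressors of all the blocks, including the later ones.

Next, let $k=2$ and $\Pi=0$. Then
\[
\Omega_1=\Omega_m=\Sigma^{-1}+\Gamma_1'\Sigma^{-1}\Gamma_1 .
\]
The two scale matrices depend on $\Gamma_1$ in the same way. The $f_j$ therefore have the same distribution for a random walk ($\Gamma_1=0$), an $I(2)$ process ($\Gamma_1=I_p$), and an explosive process ($\Gamma_1=2I_p$).

The last example indicates the size of the constants. Let $k=1$, $d=0$, $\Sigma=I_p$, and $\Pi=-s\,uu'$ with $|u|=1$ and $0<s\leq1$. Then
\[
\theta_1=\frac{2(m^2-1)s^2}{3\left(1+(1-s)^2\right)}.
\]
Take $\nu=3p$ and $T=10(m+1)p$. By Corollary \ref{limits}, $f_1$ separates from the other eigenvalues when $\theta_1>(1+\sqrt5)/2$. For $T=30p$, this covers a white noise equilibrium error, $s=1$. For $T=100p$, it covers $s\geq0.23$. For large $T/p$, the threshold is about $22p/T$.

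\section{Conclusion}

We have shown that the cointegration rank of an unrestricted Gaussian VAR is the rank of the difference between the inverse scales of two observable, independent Wishart matrices. This gives tests of every rank that hold their level in finite samples for all values of the nuisance parameters. They allow the dimension to be proportional to the sample size, and attain the minimax rate $p/T$ when $r/p$ is bounded away from one.

Several questions remain. Our construction needs $T$ of order $k^2p$, while Theorem \ref{lower} only shows that order $kp$ is necessary. We have not optimized the constants, and the examples show that the method is suited to long samples, such as daily or weekly data. We have not determined the minimax rate for $p-r=o(p)$. Finally, we expect the Gaussian critical values to be asymptotically valid for errors with independent light-tailed components, but Theorem \ref{robust} does not establish this.

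\section{Appendix}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{The windows}

\begin{lemma}
\label{windows}We have $\sum_s(\Delta w_\ell(s))^2=1$. If $a$ is a block of order $\ell$, $b$ is any block, and $|h|\leq k$, then
\begin{equation}
\sum_tw^a(t)w^b(t+h)=g_\ell(h)\mathbf{1}\{a=b\}. \label{orth}
\end{equation}
\end{lemma}

\paragraph{Proof of Lemma \ref{windows}.}

The window $w_\ell$ has $2\ell$ jumps, each of size $\pm(2\ell)^{-1/2}$, located $k$ dates apart. This gives the first claim. Next,
\[
\sum_sw_\ell(s)^2=\frac{k}{2\ell}\Big(\ell^2+2\sum_{j=1}^{\ell-1}j^2\Big)=g_\ell(0).
\]
For $1\leq h\leq k$, the difference $w_\ell(s+h)-w_\ell(s)$ contains at most one jump, and each jump is contained in exactly $h$ such differences. Hence $\sum_s(w_\ell(s+h)-w_\ell(s))^2=h$. Expanding the square proves (\ref{orth}) for $a=b$. Each window vanishes on the last $k$ dates of its block, so the supports of different windows are more than $k$ dates apart. This proves (\ref{orth}) for $a\neq b$.$\square$

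Since $g_m(h)-g_1(h)=k(m^2-1)/3$ does not depend on $h$, and $\sum_iA_i=-\Pi$, the definition of $\Omega_\ell$ yields (\ref{key}).

\subsubsection{Scores and their covariances}

Model (\ref{model}) can be written as
\begin{equation}
\sum_{j=0}^kA_jX_{t-j}=\Phi D_t+\varepsilon_t. \label{levels}
\end{equation}
For a block $a$ of order $\ell$, define
\[
C_t^a=\sum_{i=0}^kA_iw^a(t-i)\quad\text{and}\quad\xi_a=\sum_{t=1}^T(C_t^a)'\Sigma^{-1}\varepsilon_t .
\]
The matrix $C_t^a$ vanishes unless $t$ belongs to block $a$. Therefore the $2n$ vectors $\xi_a$ are independent. They have mean zero and, by (\ref{orth}),
\begin{equation}
\Var\xi_a=\sum_t(C_t^a)'\Sigma^{-1}C_t^a=\Omega_\ell. \label{variance}
\end{equation}
This matrix is positive definite because $C_{\tau_a+1}^a=w_\ell(1)I_p$.

\begin{lemma}
\label{scores}$\Cov(R_a(h),\xi_b)=0$ for all blocks $a,b$ and all $|h|\leq k$.
\end{lemma}

\paragraph{Proof of Lemma \ref{scores}.}

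Let $N_t=\Cov(X_t,\xi_b)$. Since $\Cov(\varepsilon_t,\xi_b)=C_t^b$, equation (\ref{levels}) gives $\sum_jA_jN_{t-j}=C_t^b$ for $t=1,\dots,T$, with $N_t=0$ for $t\leq0$. The sequence $w^b(t)I_p$ satisfies the same recursion and the same initial conditions. As $A_0=I_p$, the solution is unique, so that
\[
\Cov(X_t,\xi_b)=w^b(t)I_p,\qquad t=1-k,\dots,T .
\]
The vector $x_a(h)$ involves only these dates. By (\ref{orth}), $\Cov(x_a(h),\xi_b)=g_\ell(h)\mathbf{1}\{a=b\}I_p$, where $\ell$ is the order of $a$. In particular, $\Cov(Y_a,\xi_b)=\mathbf{1}\{a=b\}I_p$. The lemma now follows from (\ref{variables}).$\square$

\subsubsection{The regressions}

Write $\xi_a=\sum_iA_i'\Sigma^{-1}\sum_tw^a(t)\varepsilon_{t+i}$, and substitute for $\varepsilon_{t+i}$ from (\ref{levels}). This gives
\[
\xi_a=\sum_{i,j=0}^kA_i'\Sigma^{-1}A_jx_a(i-j)-\sum_{i=0}^kA_i'\Sigma^{-1}\Phi\bar D_a(i).
\]
Using $x_a(h)=g_\ell(h)Y_a+R_a(h)$ and $R_a(0)=0$, we obtain
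\[
Y_a=\Omega_\ell^{-1}\Big(\sum_iA_i'\Sigma^{-1}\Phi\bar D_a(i)-\sum_{i\neq j}A_i'\Sigma^{-1}A_jR_a(i-j)\Big)+\Omega_\ell^{-1}\xi_a .
\]
The coefficients are the same for all blocks of order $\ell$. Let $\Xi_\ell$ be the $p\times n$ matrix of the corresponding $\xi_a$, and let $M_\ell$ be the projection on the orthogonal complement of the regressors in $\mathbb{R}^n$. Then
\begin{equation}
S_\ell=\Omega_\ell^{-1}\Xi_\ell M_\ell\Xi_\ell'\Omega_\ell^{-1}. \label{residuals}
\end{equation}
So far, we have not used Gaussianity.

All the $\xi_b$ and $R_a(h)$ are jointly Gaussian. By Lemma \ref{scores}, $(\Xi_1,\Xi_m)$ is independent of the regressors of both regressions, and hence of $(M_1,M_m)$. Each $M_\ell$ has rank $n-q=\nu$. Therefore, conditionally on $(M_1,M_m)$, the two matrices $\Xi_\ell M_\ell\Xi_\ell'$ are independent and distributed as $\Wi_p(\nu,\Omega_\ell)$. This conditional distribution does not depend on $(M_1,M_m)$, and the theorem follows from (\ref{residuals}).$\square$

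\subsection{Proofs of Corollaries \ref{tests} and \ref{limits}}

\paragraph{Proof of Corollary \ref{tests}.}

Choose $J$ so that $J\Omega_m^{-1}J'=I_p$ and $J\Omega_1^{-1}J'=\Lambda$, where $\Lambda=\diag\{1+\theta_1,\dots,1+\theta_p\}$. By Theorem \ref{main},
\begin{equation}
JS_1J'=\Lambda^{1/2}G\Lambda^{1/2}\quad\text{and}\quad JS_mJ'=H, \label{canonical}
\end{equation}
where $G$ and $H$ are independent $\Wi_p(\nu,I_p)$ matrices. This proves the first statement.

The distribution of $H$ is orthogonally invariant. Hence, the distribution of the $f_j$ does not change if $\Lambda^{1/2}G\Lambda^{1/2}$ is replaced by $G^{1/2}\Lambda G^{1/2}$, which has the same eigenvalues. After this replacement, the $1/f_j$ are the eigenvalues of
\begin{equation}
\Lambda^{-1/2}G^{-1/2}HG^{-1/2}\Lambda^{-1/2}. \label{coupled}
\end{equation}
Let $B$ consist of the last $p-r$ columns of $I_p$. Under $H_r$, the lower right $(p-r)\times(p-r)$ block of (\ref{coupled}) is $Q=B'G^{-1/2}HG^{-1/2}B$. Denote its eigenvalues by $1/f_1^*\leq\dots\leq1/f_{p-r}^*$. Cauchy's interlacing theorem gives $1/f_{r+j}\geq1/f_j^*$, with equality for $r=0$. As $\theta_r\rightarrow\infty$, matrix (\ref{coupled}) converges to $\diag\{0,Q\}$, so that equality holds in the limit.

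By Theorem 3.2.11 of Muirhead (1982), if $S\sim\Wi_p(\nu,V)$ and $B$ is any fixed $p\times(p-r)$ matrix of full column rank, then
\begin{equation}
(B'S^{-1}B)^{-1}\sim\Wi_{p-r}\left(\nu-r,(B'V^{-1}B)^{-1}\right). \label{muirhead}
\end{equation}
Thus $G_*=(B'G^{-1}B)^{-1}\sim\Wi_{p-r}(\nu-r,I)$. Given $G$, we have $Q\sim\Wi_{p-r}(\nu,G_*^{-1})$. It follows that $Q=G_*^{-1/2}H_*G_*^{-1/2}$, where $H_*\sim\Wi_{p-r}(\nu,I)$ is independent of $G_*$. The $f_j^*$ are the eigenvalues of $H_*^{-1}G_*$, which proves (i).

For (ii), let the columns of $B$ be a basis of $\ker\Pi$. By (\ref{key}), $B'\Omega_1B=B'\Omega_mB$. By (\ref{muirhead}), the matrices $Q_\ell=(B'S_\ell^{-1}B)^{-1}$ are independent Wishart with $\nu-r$ degrees of freedom and a common scale. The inclusion $\ker\Pi\subseteq\mathcal{C}_r$ holds if and only if the largest eigenvalue of $Q_m^{-1}Q_1$ is at most $\tilde c_r$.$\square$

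\paragraph{Proof of Corollary \ref{limits}.}

We use (\ref{canonical}). For $\Lambda=I_p$, (i) is the theorem of Wachter (1980). Since $\Lambda^{1/2}G\Lambda^{1/2}-G$ has rank at most $2\rank\Pi$, the general case follows from the rank inequality (Bai and Silverstein (2010), Theorem A.43).

Silverstein (1995) shows the following. If a non-negative definite matrix, possibly random, has limiting spectral distribution $P$, then its product with an independent $\Wi_p(\nu,I_p/\nu)$ matrix has limiting spectral distribution $\mathcal{M}_y(P)$. To get (ii), apply this first to $\Lambda$ and $G/\nu$, and then to $(\Lambda^{1/2}G\Lambda^{1/2}/\nu)^{-1}$ and $H/\nu$. The first limit has no mass at zero because $y<1$ and $\Lambda\geq I_p$.

For the pair (\ref{canonical}), statements (iii) and (iv) are Theorem 1 of Johnstone (2008) and Theorem 3.1 of Wang and Yao (2017), with both degrees of freedom equal to $\nu$.$\square$

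\subsection{Proof of Theorem \ref{power}}

Let $\rho=(1+\eta)^2/(1-\eta)^2$. For a $\nu'\times p'$ standard Gaussian matrix with $\nu'\geq p'$, the largest singular value exceeds $\sqrt{\nu'}+\sqrt{p'}+t_\alpha$ with probability at most $\alpha/2$. The smallest is below $\sqrt{\nu'}-\sqrt{p'}-t_\alpha$ with probability at most $\alpha/2$ (Davidson and Szarek (2001), Theorem II.13). Since $\sqrt{\nu-r}-\sqrt{p-r}\geq\sqrt\nu-\sqrt p$, it follows that $c_r\leq\rho$ and $\tilde c_r\leq\rho$ for all $r<p$. It also follows that each of the four inequalities
\begin{equation}
\nu(1-\eta)^2\Omega_\ell^{-1}\leq S_\ell\leq\nu(1+\eta)^2\Omega_\ell^{-1},\qquad\ell=1,m, \label{sandwich}
\end{equation}
fails with probability at most $\alpha/2$.

Suppose that the lower bound on $S_1$ and the upper bound on $S_m$ hold. By the Courant--Fischer theorem, $f_j\geq(1+\theta_j)/\rho$. If $1+\theta_j>\rho^2$, then $f_{r+1}\geq f_j>\rho\geq c_r$ for all $r<j$. This proves (i).

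For (ii), note that $\rho\leq4$, $m\geq2$, and $m\geq T/(4kn)$, so that $\delta_T\geq8(1+K)/m$. For a short block,
\[
C_t^a=\Delta w^a(t)I_p-\sum_i\Gamma_i\Delta w^a(t-i)-\Pi w^a(t-1).
\]
By (\ref{variance}), Lemma \ref{windows} and Minkowski's inequality, with $v=\Sigma^{-1/2}u$,
\[
u'\Omega_1u\leq\Big(1+\sum_i\|\tilde\Gamma_i\|+\sqrt{k/2}\,\|\tilde\Pi\|\Big)^2|v|^2\leq k(1+K)^2|v|^2 .
\]
Since $(m^2-1)/3\geq m^2/4$, identity (\ref{key}) gives
\begin{equation}
\frac{u'(\Omega_m-\Omega_1)u}{u'\Omega_1u}\geq\frac{m^2|\tilde\Pi v|^2}{4(1+K)^2|v|^2},\quad\text{and hence}\quad\theta_j\geq\frac{m^2s_j^2}{4(1+K)^2}. \label{theta}
\end{equation}
If $s_j\geq\delta_T$, then $\theta_j\geq16$ and (i) applies. Together with (\ref{honest}), this proves the claim about $\hat r$.

Finally, suppose that the upper bound on $S_1$ and the lower bound on $S_m$ are left aside, and that the other two inequalities in (\ref{sandwich}) hold, which has probability at least $1-\alpha$. Inverting them, we see that any $u\in\mathcal{C}_r$ satisfies $u'\Omega_mu\leq\rho\,\tilde c_r\,u'\Omega_1u\leq16u'\Omega_1u$. By (\ref{theta}), $|\tilde\Pi v|\leq\delta_T|v|$. The distance from $v$ to $\ker\tilde\Pi=\Sigma^{-1/2}\ker\Pi$ is at most $|\tilde\Pi v|/s_r$, which completes the proof.$\square$

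\subsection{Proof of Theorem \ref{lower}}

\subsubsection{Weak error correction}

Put $p_0=p-r$ and $s=\kappa p_0/T\leq1/4$. Consider the null model with $\Pi=\diag\{-I_r,0\}$, and the alternatives with $\Pi=\diag\{-I_r,-s\,uu'\}$, where $u$ is a unit vector in $\mathbb{R}^{p_0}$. The first $r$ series are independent of the others and have the same distribution in all these models, so we ignore them.

Let $z_t=(1-s)z_{t-1}+e_t$, with $z_0=0$ and i.i.d. standard normal $e_t$. Write the covariance matrix of $(\Delta z_1,\dots,\Delta z_T)$ as $I_T-B$, and let $b_1,\dots,b_T$ be the eigenvalues of $B$. The increments of the last $p_0$ series have covariance $I$ under the null and $I-uu'\otimes B$ under the alternative. We need three facts:
\begin{equation}
\det(I_T-B)=1,\qquad-\tr B\leq\tfrac47sT,\qquad-\tfrac13\leq b_i<1. \label{facts}
\end{equation}
The first holds because $\Delta z$ is a unit triangular transformation of $e$. The second holds because $-\tr B=s^2\sum_t\Var z_{t-1}\leq sT/(2-s)$. For the third, $I_T-B$ is positive definite and no larger than the covariance matrix obtained from a stationary start. The norm of the latter is at most $\max_{|x|=1}|1-x|^2/|1-(1-s)x|^2=4/(2-s)^2<4/3$.

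Let $\psi(b)=-\log(1-b)-b=b^2\int_0^1x(1-xb)^{-1}\mathrm{d}x$. The integral shows that $\psi(-b)\leq2\psi(b)$ for $-1/3\leq b<1$. By (\ref{facts}),
\[
\Theta\equiv-\sum_i\log(1-b_i^2)=\sum_i\left(\psi(b_i)+\psi(-b_i)\right)\leq3\sum_i\psi(b_i)=-3\tr B\leq\tfrac{12}{7}\kappa p_0 .
\]
Let $L_u$ be the likelihood ratio, and $E_0$ the expectation under the null. A Gaussian integral and the convexity of $-\log(1-x)$ give
\[
E_0L_uL_v=\det\left(I-(uu'\otimes B)(vv'\otimes B)\right)^{-1/2}=\prod_i\left(1-(u'v)^2b_i^2\right)^{-1/2}\leq e^{(u'v)^2\Theta/2}.
\]
Let $\bar L$ be the average of $L_u$ over the unit sphere. For independent uniform $u$ and $v$, the even moments of $u'v$ are no larger than those of $N(0,1/p_0)$. Therefore,
\[
E_0\bar L^2\leq(1-\Theta/p_0)^{-1/2}\leq(1-12\kappa/7)^{-1/2}\leq1+4\kappa,
\]
where the last step uses convexity on $0\leq\kappa\leq1/2$. The power of a level $\alpha$ test, averaged over $u$, is at most $\alpha+\frac12E_0|\bar L-1|\leq\alpha+\sqrt\kappa$. This proves (i).

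\subsubsection{Short samples}

Let $T\leq(k-1)p$ and $Z_t=(\Delta X_{t-1}',\dots,\Delta X_{t-k+1}')'$. Suppose that $\Delta X_t$ is the $j$-th coordinate vector for $t=(j-1)(k-1)$, $j=1,\dots,p$, and is zero otherwise. Then $Z_1,\dots,Z_T$ are distinct coordinate vectors. Their Gram determinant is thus a non-zero polynomial in the data. Hence, for almost all initial values, $Z_1,\dots,Z_T$ are linearly independent for almost every path $x\in\mathbb{R}^{pT}$.

For such a path, there are $\Gamma_i$ that fit (\ref{model}) with $\Pi=0$, $\Phi=0$ and zero residuals. Under the null model with these $\Gamma_i$ and $\Sigma=\varsigma^2I_p$, the sample is $N(x,\varsigma^2V)$, where $V>0$ does not depend on $\varsigma$. If $x$ is a Lebesgue point of the test function $\phi$, the rejection probability tends to $\phi(x)$ as $\varsigma\rightarrow0$. So $\phi\leq\alpha$ almost everywhere. Every model (\ref{model}) has a density, and (ii) follows.$\square$

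\subsection{Proof of Theorem \ref{robust}}

Representation (\ref{residuals}) still holds, but $M_\ell$ is no longer independent of $\Xi_\ell$. We shall show that, for any fixed $\omega\in(0,1/16]$, with the stated probability,
\begin{equation}
(1-3\omega)n\Omega_\ell^{-1}\leq S_\ell\leq(1+\omega)n\Omega_\ell^{-1},\qquad\ell=1,m. \label{goal}
\end{equation}
For small $\omega$, the theorem then follows from the Courant--Fischer theorem. Our use of a self-normalized inequality follows Sarkar and Rakhlin (2019).

We may assume that $\Sigma=I_p$. Fix $\ell$, number the blocks of order $\ell$ by $a=1,\dots,n$, and condition on the errors that precede the first of them. Constants $C$ and $c$ depend only on $k,\sigma$ and $\omega$, and may change from line to line. A symbol without the index $a$ denotes the matrix with the corresponding $n$ columns.

\subsubsection{The structure of the regressors}

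Let $V_a$ be the state $(X_{\tau_a}',\dots,X_{\tau_a-k+1}')'$ minus its mean. Then $V_1=0$ and
\[
V_{a+1}=FV_a+e_a,
\]
where $e_a$ is a linear function of the errors in block $a$. Similarly, the stacked vector of the $R_a(h)$ is the sum of its mean, a linear function of $V_a$, and a linear function $R_a^0$ of the errors in block $a$. None of these linear maps depends on $a$. By Lemma \ref{scores}, $R_a^0$ is uncorrelated with $\xi_a$.

Orthonormalize the entries of $\Omega_\ell^{-1/2}\xi_a$, $R_a^0$ and $e_a$, in this order, dropping the redundant ones. This produces independent vectors $\zeta_a$ with identity covariance that satisfy (\ref{subg}) with $\Sigma=I$. The first $p$ entries of $\zeta_a$ are $\Omega_\ell^{-1/2}\xi_a$, and $R_a^0$ is a linear function of the \textit{other} entries.

Consequently, each regressor, viewed as a row vector in $\mathbb{R}^n$, lies in the span of those other rows of $\zeta$, the rows of $V$, and a non-random subspace $\mathcal{A}$. The subspace $\mathcal{A}$ is spanned by the means of the $q$ original regressors and the first $q$ dummies, so that its dimension is at most $2q$.

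Let $U$ be the $n\times n$ matrix with ones on and above the diagonal and zeros below it. Multiplying a row vector by $U^{-1}$ takes its first differences, and $\|U^{-1}\|\leq2$. The $j$-th singular value of $U$ is $\big(2\sin\frac{(2j-1)\pi}{4n+2}\big)^{-1}\leq2n/j$. Choose a matrix $G$ whose rows are a basis of $\mathcal{A}$ and satisfy $(GU^{-1})(GU^{-1})'=nI$. Put $G_{n+1}=G_n$ and
\[
Z_a=(V_a',G_a',G_{a+1}')' .
\]
The vector $Z_a$ is determined by the errors before block $a$. Both $Z_a$ and $\zeta_a$ have dimension at most $N=5q$, and we may assume that $n\geq N$.

\begin{lemma}
\label{crude}Let $L=CK_*^2m\geq2$, with $C$ large enough. Then $\|F\|\leq L$, $\Var e_a\geq L^{-2}I$, and, with probability at least $1-e^{-n}$, $\|ZU^{-1}\|\leq L\sqrt n$.
\end{lemma}

\paragraph{Proof of Lemma \ref{crude}.}

The impulse responses of the levels are partial sums of the $\Psi_j$, and have norm at most $K_*$. Also, $\sum_i\|A_i\|\leq2K_*$. Up to sign, each $p\times p$ block of $F$ is a sum of at most $k$ products of such an impulse response and an $A_i$. This bounds $\|F\|$.

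The last $k$ errors of block $a$ enter $e_a$ through the inverse of a block triangular Toeplitz matrix with blocks $A_0,\dots,A_{k-1}$. That matrix has norm at most $2K_*$, so that $\Var e_a\geq(2K_*)^{-2}I$.

Each of the $k$ components of $V_a-V_{a-1}$ is a sum of $2k\ell$ consecutive centered increments, and for a given component these sums do not overlap. Hence, the vectorized matrix $VU^{-1}$ is the image of the errors under a linear map of norm at most $K_*k\sqrt{2m}$. By (\ref{subg}), $v'VU^{-1}x$ is sub-Gaussian with parameter $\sigma K_*k\sqrt{2m}$ for all unit vectors $v$ and $x$. A union bound over $1/4$-nets of the two spheres gives $\|VU^{-1}\|\leq CK_*\sqrt{mn}$ with probability at least $1-e^{-n}$. The other two blocks of $ZU^{-1}$ have norms at most $\sqrt n$ and $\sqrt{2n}$.$\square$

\subsubsection{A self-normalized bound}

\begin{lemma}
\label{selfnorm}Let $\lambda=n/(10L^4)$ and $n\geq CN\log L$. With probability at least $1-Ce^{-cn}$, the event of Lemma \ref{crude} holds and, for $l=n-1,n$ and all vectors $b$,
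\begin{gather}
\Big\|\sum_{a\leq l}\zeta_a\zeta_a'-nI\Big\|\leq\omega n, \label{cov}\\
\Big|\sum_{a\leq l}\zeta_aZ_a'b\Big|^2\leq\omega n\Big(\sum_{a\leq l}(b'Z_a)^2+\lambda|b|^2\Big). \label{sn}
\end{gather}
\end{lemma}

\paragraph{Proof of Lemma \ref{selfnorm}.}

Inequality (\ref{cov}) is the standard bound for independent isotropic sub-Gaussian vectors (Vershynin (2018), Theorem 4.6.1). Next, Theorem 1 of Abbasi-Yadkori, P\'{a}l and Szepesv\'{a}ri (2011) applies to predictable vectors $Z_a$ and conditionally sub-Gaussian scalars $x'\zeta_a$. For a fixed unit vector $x$ and $t>0$, it shows that, with probability at least $1-e^{-t}$, for all $l\leq n$,
\[
\Big|\Big(\lambda I+\sum_{a\leq l}Z_aZ_a'\Big)^{-1/2}\sum_{a\leq l}Z_a\zeta_a'x\Big|^2\leq\sigma^2\left(\log\det(I+ZZ'/\lambda)+2t\right).
\]
Take $t=\omega n/(16\sigma^2)$, and apply this to a $1/2$-net of the sphere with at most $5^N$ points. With probability at least $1-5^Ne^{-t}$, the inequality then holds for all unit $x$, with the right hand side multiplied by four.

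On the event of Lemma \ref{crude}, the $j$-th singular value of $Z=(ZU^{-1})U$ is at most $2Ln^{3/2}/j$. Therefore,
\[
\log\det(I+ZZ'/\lambda)\leq\sum_{j=1}^N\log\Big(1+\frac{40L^6n^2}{j^2}\Big)\leq N\log\frac{41e^2L^6n^2}{N^2}\leq\frac{\omega n}{8\sigma^2}
\]
when $n\geq CN\log L$. The resulting bound is $\omega n$, which is equivalent to (\ref{sn}).$\square$

The condition $n\geq CN\log L$ follows from the assumption of the theorem. From now on, we work on the event of Lemma \ref{selfnorm}.

\subsubsection{Removing the regularization}

Consider any row vector $z=v'V+u'G$. By the choice of $G$,
\begin{equation}
\sqrt n|u|=|(z-v'V)U^{-1}|\leq2|z|+L\sqrt n|v|. \label{u}
\end{equation}
We claim that
\begin{equation}
|z|\geq\sqrt n|v|/(2L). \label{excite}
\end{equation}
It is enough to consider the case $|z|<\sqrt n|v|$, in which (\ref{u}) gives $|u|\leq2L|v|$. For $a\leq n-1$, we have
\[
z_{a+1}=h_a+v'e_a,\quad\text{where }h_a=b'Z_a\text{ and }b'=(v'F,0,u').
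\]
Write $v'e_a=\chi\,x'\zeta_a$ with $|x|=1$. By Lemma \ref{crude}, $\chi\geq|v|/L$ and $\lambda|b|^2\leq5L^2\lambda|v|^2\leq n\chi^2$. Inequalities (\ref{cov}) and (\ref{sn}) with $l=n-1$ now yield
\begin{align*}
|z|^2&\geq|h|^2+(1-\omega)n\chi^2-2\chi\sqrt{\omega n}\sqrt{|h|^2+n\chi^2}\\
&\geq|h|^2+(1-\omega)n\chi^2-\sqrt\omega\left(|h|^2+2n\chi^2\right)\geq n\chi^2/4 .
\end{align*}
This proves (\ref{excite}).

By (\ref{u}) and (\ref{excite}), $\sqrt n|u|\leq3L^2|z|$, and so $\lambda(|v|^2+|u|^2)\leq|z|^2$. Applying (\ref{sn}) with $l=n$ and $b'=(v',u',0)$, we get $|\zeta z'|^2\leq2\omega n|z|^2$. Let $P$ be the projection on the span of the rows of $V$ and $G$. We have shown that $\|\zeta P\|^2\leq2\omega n$. By (\ref{cov}),
\[
\zeta(I_n-P)\zeta'\geq(1-3\omega)nI .
\]

By (\ref{residuals}), $x'\Omega_\ell^{1/2}S_\ell\Omega_\ell^{1/2}x$ is the squared distance from the row vector $(x',0)\zeta$ to the span of the regressors. It is at most $(1+\omega)n|x|^2$ by (\ref{cov}). The regressors lie in the span of the rows of $V$, the rows of $G$, and the rows of $\zeta$ other than the first $p$. Hence the squared distance is at least
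\[
\min_{x_1}\left|(x',x_1')\zeta(I_n-P)\right|^2\geq(1-3\omega)n|x|^2 .
\]
This establishes (\ref{goal}).$\square$

\end{document}
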